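\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
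\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\begin{document}

\title{Generic absoluteness fails over choiceless models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Choiceless set theory, forcing, generic absoluteness}
\subjclass[2020]{(Primary) 03E25; (Secondary) 03E40, 03E57}

\begin{abstract}
We give a short proof in $\ZF$ that the theory of the universe can be changed by a
finite support product of Cohen forcing, by a random algebra, and by a finite support
iteration of Hechler forcing. One sentence and one argument work for all three.

Ikegami, Schlicht and Woodin showed that if one of these classes leaves the theory
unchanged, then every infinite cardinal has cofinality $\omega$. Our result implies
their theorem, and shows that its hypothesis is inconsistent. We also give a short
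proof of the iteration theorem of Ikegami and Schlicht for narrow forcings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Over a model of $\ZFC$, it is easy to change the theory of the universe by adding Cohen
reals: one can make the continuum a successor cardinal or a limit cardinal. Over a model
of $\ZF$, this argument runs into two obstacles. Chain conditions need not preserve
cardinals, as Karagila and Schweber showed \cite{KS}. Moreover, the usual count of names
for reals needs an uncountable regular cardinal, and there is none in Gitik's model
\cite{Gitik}.

Ikegami and Schlicht \cite{IS} developed methods for forcing in this setting. They applied
them to the principle $\A_{\mathcal C}$, which asserts that no forcing in the class
$\mathcal C$ changes the theory of $V$. Write $\CC^*$ for the finite support products of
Cohen forcing, $\RR_*$ for the random algebras and $\HH^{(*)}$ for the finite support
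iterations of Hechler forcing. Their main result on these principles is joint with
Woodin, who proved the case of $\CC^*$.

\begin{theorem}[Ikegami, Schlicht, Woodin {\cite[Theorem 1.4]{IS}}]\label{ISW}
Each of $\A_{\CC^*}$, $\A_{\RR_*}$ and $\A_{\HH^{(*)}}$ implies that every infinite
cardinal has cofinality $\omega$.
\end{theorem}

They further showed that the principles fail in Gitik's model, and asked whether they are
consistent \cite[Problem 5.1]{IS}. It turns out to be easier to refute the principles than
to follow the known route to Theorem \ref{ISW}. We prove in Corollary \ref{refutation}:

\begin{theorem}\label{main}
There is a sentence $\varphi$ for which $\ZF$ proves the following. For some cardinal
$\kappa$, each of $\CC^\kappa$, $\RR_\kappa$ and $\HH^{(\kappa)}$ reverses the truth value
of $\varphi$. Hence $\ZF$ refutes each of $\A_{\CC^*}$, $\A_{\RR_*}$ and
$\A_{\HH^{(*)}}$.
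\end{theorem}

Theorem \ref{ISW} and the result on Gitik's model follow at once. The idea is to measure
the continuum on a scale that the forcing does not move. Let $\cov(\kappa)$ be the number
of countable sets needed to cover any wellordered family in $\kappa^\omega$. The three
forcings do not change the function $\cov$. For large $\kappa$, they force that $\kappa$
injects into $2^\omega$ and $\cov(\kappa)^+$ does not. So we iterate the map
$\kappa\mapsto\cov(\kappa)^+$ starting from $\omega$, and let $\varphi$ say that the first
stage which does not inject into $2^\omega$ is even.

The proof in \cite{IS} treats $\CC^*$ and $\RR_*$ by means of narrow and locally complete
forcings, the completeness of random algebras and $\omega$-strong limit cardinals. It
treats $\HH^{(*)}$ separately, by computing bounding and dominating numbers. None of this
is needed here. The only facts about the three forcings that we use are that they add
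$\kappa$ reals and that their conditions can be labelled by finite partial functions on
$\kappa$, with compatible labels only for compatible conditions.

Several ingredients come from earlier work. The use of the Hartogs number of $2^\omega$
and of covers of wellorderable subsets of $\nu^\omega$ goes back to Woodin's argument as
extended in \cite[Section 4.2]{IS}, where the count in Lemma \ref{counting} also occurs.
Labels for iterations appear in \cite[Sections 3.2 and 4.3]{IS}. In \cite[Section 5]{IS} it
is pointed out that labels for random algebras would shorten some proofs; we obtain them
by adapting the approximation method of Dow and Stepr\=ans \cite{DS} for showing that
large measure algebras are $\sigma$-linked (see also \cite[\S524]{Fremlin}). Hamkins,
Leibman and L\"owe \cite{HLL} obtained switches from a definable ordinal that forcing can
raise at will, such as the index of the continuum in Cohen extensions of $L$. The new step
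is to use the invariance of $\cov$ to define such an ordinal over every model of $\ZF$.
As in their work, this gives independent switches, which answers \cite[Problem 5.3]{IS};
see Corollary \ref{switches}.

The other principal result of \cite{IS} is an iteration theorem. Although Theorem
\ref{main} does not depend on it, we give a short proof in Section \ref{section narrow}.

\begin{theorem}[Ikegami, Schlicht {\cite[Theorem 1.1]{IS}}]\label{narrow}
Let $\theta$ be an infinite ordinal.
\begin{enumerate}
\item Cardinals and cofinalities above $\theta$ are preserved by $\theta$-narrow forcings.
\item The limit of a uniform finite support iteration of $\theta$-narrow forcings is
uniformly $\theta$-narrow.
\end{enumerate}
\end{theorem}

The proof of (2) follows Mekler's approach to the countable chain condition through
elementary submodels \cite{Mekler}. Bromham and Karagila \cite{BK} recently used that
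approach to prove an iteration theorem in $\ZF+\DC$, and our limit step is close to theirs.
We avoid $\DC$ by taking a definable hull, which comes with its own enumeration. This
replaces both the recursive construction of witnesses and the $\Delta$-system argument in
$\mathsf{HOD}$ used in \cite{IS}.

\section{Preliminaries}

\subsection{Notation}

We work in $\ZF$. Cardinals are initial ordinals, and $\kappa$, $\nu$ denote infinite
cardinals. We write $A\leq_i B$ if $A$ injects into $B$. The least ordinal that does not
inject into $2^\omega$ is denoted by $\aleph$. Recall that $\kappa\times\kappa\leq_i\kappa$
and $\omega^\omega\leq_i2^\omega$ hold without choice. We write $p\parallel q$ if the
conditions $p$ and $q$ are compatible.

Let $\FF_\kappa$ be the set of finite partial functions from $\kappa$ to $V_\omega$,
ordered by reverse inclusion. It belongs to $L$ and has size $\kappa$. In every inner model
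of $\ZFC$, all its antichains are countable \cite[Lemma VII.5.4]{Kunen}. This applies to
$L[W]$ for any $W\subseteq\FF_\kappa$, a model that contains $W$ and has a canonical
wellorder.

As usual, generic filters over $V$ are a way of speaking about the forcing relation.
Suppose that a formula defines a set $a_G$ in each extension $V[G]$ from $G$ and some
parameters in $V$. The \emph{canonical name} for $a_G$ consists of all $(\sigma,p)$ with
$\sigma\in V_\eta$ and $p\Vdash\sigma\in a_{\dot G}$, where $\eta$ is least such that this
is forced to name $a_{\dot G}$. It is a definable function of the parameters, so no choice
is needed to form sequences of canonical names.

\subsection{Iterated forcing}

Iterations $\langle\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\delta\rangle$ have finite support,
$\PP_0$ is trivial and $\PP_\delta$ denotes the limit. The support $\supp(p)$ is the set of
$\alpha$ such that $p(\alpha)$ is not the fixed name for the largest condition. We use two
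standard facts.
\begin{enumerate}[label={\upshape(I\arabic*)}]
\item\label{I1} If $p,q\in\PP_{\beta+1}$ and some $r\leq p\res\beta,q\res\beta$ forces
$p(\beta)\parallel q(\beta)$, then $p\parallel q$.
\item\label{I2} If $\supp(p)\cap\supp(q)\subseteq\beta$ and
$p\res\beta\parallel q\res\beta$, then $p\parallel q$.
\end{enumerate}
For \ref{I1}, strengthen $r$ until some name is forced to lie below $p(\beta)$ and
$q(\beta)$. For \ref{I2}, append the nontrivial coordinates of $p$ and $q$ from $\beta$
onwards to a common extension of $p\res\beta$ and $q\res\beta$.

\section{Cardinal preserving forcings}

We first derive the preservation properties of forcings with labels, and then construct
labels for the three forcings in Theorem \ref{main}. Section \ref{section narrow} is not
used elsewhere.

\subsection{Linked forcings}

\begin{definition}
A forcing $\PP$ is \emph{$\FF_\kappa$-linked} if there are a dense set $D\subseteq\PP$ and
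a function $\ell\colon D\to\FF_\kappa$ such that $\ell(p)\parallel\ell(q)$ implies
$p\parallel q$. We call $\ell(p)$ the \emph{label} of $p$.
\end{definition}

The point is that names for $\omega$-sequences of ordinals then have canonical countable
codes.

\begin{lemma}\label{preservation}
Suppose that $\PP$ is $\FF_\kappa$-linked, $G$ is $\PP$-generic over $V$ and $\lambda$ is
an ordinal.
\begin{enumerate}
\item\label{pres cover} For every sequence $\langle x_\alpha\mid\alpha<\lambda\rangle\in V[G]$
of elements of $\nu^\omega$, there is a sequence
$\langle y_\alpha\mid\alpha<\lambda\rangle\in V$ of elements of $\nu^\omega$ with
$\ran(x_\alpha)\subseteq\ran(y_\alpha)$ for all $\alpha<\lambda$.
\item\label{pres card} $V$ and $V[G]$ have the same cardinals.
\item\label{pres reals} If $\lambda\leq_i2^\omega$ in $V[G]$, then
$\lambda\leq_i\kappa^\omega$ in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
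Fix $\ell\colon D\to\FF_\kappa$ and work in $V$. Suppose that
$\one\Vdash\sigma\in\nu^\omega$. For $n<\omega$, let
\[ W_n=\{\ell(p)\mid p\in D\text{ decides }\sigma(n)\}. \]
Let $\langle t_{n,i}\mid i<\omega\rangle$ be the $L[W_n]$-least sequence that lists a
maximal antichain of $W_n$, repetitions being allowed. Conditions with the same label are
compatible. Hence all conditions with label $t_{n,i}$ that decide $\sigma(n)$ give it the
same value $\gamma_{n,i}$. The \emph{code} of $\sigma$ is
$\langle(t_{n,i},\gamma_{n,i})\mid n,i<\omega\rangle$.

Suppose that $p\in D$ decides $\sigma(n)$. By maximality, $\ell(p)\parallel t_{n,i}$ for
some $i$. For each such $i$, $p$ is compatible with a condition that forces
$\sigma(n)=\gamma_{n,i}$, so $p$ forces this as well. By density, we conclude:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\one\Vdash\ran(\sigma)\subseteq\{\gamma_{n,i}\mid n,i<\omega\}$.
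\item If $\sigma$ and $\tau$ have the same code, then $\one\Vdash\sigma=\tau$.
\end{enumerate}

\ref{pres cover}: Fix a name for $\langle x_\alpha\mid\alpha<\lambda\rangle$. Let
$\sigma_\alpha$ be the canonical name for its $\alpha$th entry, or for the zero sequence
if it has no such entry in $\nu^\omega$. Let $y_\alpha$ list the ordinals $\gamma_{n,i}$ in
the code of $\sigma_\alpha$ along a fixed enumeration of $\omega\times\omega$, and apply
(a).

\ref{pres card}: Suppose that $\lambda$ is infinite and $f\colon\lambda\to\nu$ is a
surjection in $V[G]$. Apply \ref{pres cover} to the constant sequences $x_\alpha$ with value
$f(\alpha)$. Then $(\alpha,n)\mapsto y_\alpha(n)$ maps $\lambda\times\omega$ onto $\nu$ in
$V$, so $\nu\leq\lambda$.

\ref{pres reals}: Define $\sigma_\alpha$ as above for a sequence of $\lambda$ distinct
reals, with $\nu=\omega$. By (b), the codes of the $\sigma_\alpha$ are distinct. Thus
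$\lambda\leq_i(\FF_\kappa\times\omega)^{\omega\times\omega}\leq_i\kappa^\omega$ in $V$.
\end{proof}

\subsection{Cohen and Hechler forcing}

The product $\CC^\kappa$ consists of the finite partial functions from $\kappa\times\omega$
to $2$. Let $\HH^{(\kappa)}$ be the iteration of Hechler forcing of length $\kappa$. Of
Hechler forcing we only use that it adds a real, and that any two conditions with the same
stem $s\in\omega^{<\omega}$ are compatible.

\begin{lemma}\label{Cohen Hechler}
$\CC^\kappa$ and $\HH^{(\kappa)}$ are $\FF_\kappa$-linked and force $\kappa\leq_i2^\omega$.
\end{lemma}

\begin{proof}
Both forcings add a new real at each coordinate. A bijection between $\kappa\times\omega$
and $\kappa$ turns each condition of $\CC^\kappa$ into a label for itself.

Write $\PP_\gamma$ for the first $\gamma$ steps of $\HH^{(\kappa)}$. Let $D_\gamma$ be the
set of $p\in\PP_\gamma$ such that $p\res\alpha$ decides the stem of $p(\alpha)$ for every
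$\alpha\in\supp(p)$. For such $p$, let $\ell(p)$ send each $\alpha\in\supp(p)$ to that
stem. We show by induction on $\gamma\leq\kappa$ that $D_\gamma$ is dense and that
$\ell(p)\parallel\ell(q)$ implies $p\parallel q$ for $p,q\in D_\gamma$.

Since supports are finite, only the case $\gamma=\beta+1$ needs an argument. Given
$p\in\PP_\gamma$, take $r\leq p\res\beta$ in $D_\beta$ that decides the stem of $p(\beta)$.
Then $r^\frown\langle p(\beta)\rangle$ lies in $D_\gamma$ and extends $p$. Next, suppose that
$p,q\in D_\gamma$ have compatible labels. By induction, there is some
$r\leq p\res\beta,q\res\beta$. Either one of $p(\beta)$, $q(\beta)$ is trivial, or $r$ forces
that they have the same stem. So $p\parallel q$ by \ref{I1}.
\end{proof}

\subsection{Random algebras}

The conditions of $\RR_\kappa$ are the Borel codes with countable support for subsets of
$2^\kappa$ of positive product measure $\mu$. They are ordered by inclusion modulo null
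sets. The measure of a code is computed in any inner model of $\ZFC$ in which the code is
countable, and does not depend on this model. Any finitely many codes are countable in a
single such model. Therefore two familiar facts hold in $\ZF$: $\mu$ is finitely additive,
and for each code $p$ and $\epsilon>0$, some set $C$ depending on finitely many coordinates
satisfies $\mu(p\mathbin\triangle C)<\epsilon$. We need nothing else about
$\mu$.\footnote{So the proof applies equally to the two presentations $\bar\RR_\kappa$ and
$\RR_\kappa$ in \cite[Section 3.4]{IS}.}

\begin{lemma}\label{random}
$\RR_\kappa$ is $\FF_\kappa$-linked and forces $\kappa\leq_i2^\omega$.
\end{lemma}

\begin{proof}
Split the generic element of $2^\kappa$ into $\kappa$ reals, using a bijection between
$\kappa\times\omega$ and $\kappa$. A condition that forces two of them to agree in their
first $n$ digits has measure at most $2^{-n}$. So these reals are forced to be distinct.

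Given ordinals $0=\alpha_0<\dots<\alpha_{n-1}<\kappa$ and $E\subseteq2^n$, consider the set
\[ C=\{x\in2^\kappa\mid\langle x(\alpha_i)\mid i<n\rangle\in E\}. \]
For every condition $p$, one of these sets satisfies
\[ \mu(C\setminus p)<\tfrac12\,\mu(C)^2, \]
since the left side tends to $0$ and the right side tends to $\frac12\mu(p)^2>0$ as
$\mu(p\mathbin\triangle C)$ tends to $0$. Take the $L$-least $(\vec\alpha,E)$ with this
property, and let $\ell(p)$ be the function that sends $\alpha_i$ to $(i,n,E)$ for $i<n$.

Suppose that $\ell(p)\parallel\ell(p')$, where $\ell(p')$ comes from $\vec\alpha'$, $n'$,
$E'$ and $C'$. The labels agree at $0$, so $n=n'$ and $E=E'$. Moreover,
$\alpha_i=\alpha'_j$ implies $i=j$. Let $I=\{i<n\mid\alpha_i=\alpha_i'\}$. For $u\in2^I$,
let $h(u)$ be the proportion of the extensions of $u$ in $2^n$ that lie in $E$. Given that
the shared coordinates take the values $u$, the events $C$ and $C'$ are independent and
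both have probability $h(u)$. Thus the average of $h$ is $m:=\mu(C)=\mu(C')$, and the
average of $h^2$ is $\mu(C\cap C')$. By the Cauchy--Schwarz inequality,
$\mu(C\cap C')\geq m^2$. Hence
\[ \mu(p\cap p')\geq m^2-\mu(C\setminus p)-\mu(C'\setminus p')>0, \]
and $p\parallel p'$.
\end{proof}

\subsection{Narrow forcings}\label{section narrow}

We recall the definitions from \cite[Section 3.1]{IS}. A \emph{partial
$\parallel$-homomorphism} on $\PP$ is a function from a subset of $\PP$ to $\Ord$ that gives
compatible conditions the same value. Let $\theta$ be an infinite ordinal. Then $\PP$ is
\emph{$\theta$-narrow} if $|\bigcup_{i<\eta}\ran(f_i)|\leq|{\max(\theta,\eta)}|$ for every
sequence $\langle f_i\mid i<\eta\rangle$ of such functions. It is \emph{uniformly
$\theta$-narrow} if some function, called a \emph{witness}, assigns to each such $f$ an
injection $\ran(f)\to\theta$.\footnote{By collapsing ranges, it suffices to treat those $f$
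whose range is an ordinal. So a witness can be taken to be a set.} A \emph{uniform
iteration} $\vec\PP=\langle\PP_\alpha,\dot\QQ_\alpha,\dot g_\alpha\mid\alpha<\delta\rangle$
of $\theta$-narrow forcings is an iteration together with $\PP_\alpha$-names
$\dot g_\alpha$ for witnesses for the $\dot\QQ_\alpha$.

\begin{proof}[Proof of Theorem \ref{narrow}]
(1): This is the usual argument, as in \cite{IS}. Suppose that
$p\Vdash\dot f\colon\eta\to\lambda$. For $i<\eta$, the map that sends each $q\leq p$ deciding
$\dot f(i)$ to its decision is a partial $\parallel$-homomorphism. So $p$ forces
$\ran(\dot f)\subseteq X$ for some $X\subseteq\lambda$ in $V$ with
$|X|\leq|{\max(\theta,\eta)}|$. If $\lambda$ is a cardinal above $\theta$ and $\eta$, then
$X\neq\lambda$. If $\cof(\lambda)$ is above $\theta$ and $\eta$, then $X$ is bounded.

(2): Fix $n$ so large that the finitely many operations on ordinals and names used below
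are $\Sigma_n$-definable. Given a partial $\parallel$-homomorphism $f$ on $\PP_\delta$, let
$M$ be the set of all sets that are $\Sigma_n$-definable from $\vec\PP$, $f$ and finitely
many ordinals below $\theta$. Then $M$ is closed under these operations. Fix a coding of
such definitions by ordinals below $\theta$. Sending each element of $M$ to its least
definition gives an injection $M\to\theta$, uniformly in $f$. It thus suffices to show
$\ran(f)\subseteq M$.

\begin{claim*}
Suppose that $\gamma\leq\delta$ is in $M$ and $\tau\in M$ is a $\PP_\gamma$-name for an
ordinal. If some $p\in\PP_\gamma$ forces $\tau=\alpha$, then $\alpha\in M$.
\end{claim*}

\begin{proof}
We use induction on $\gamma$. If $\gamma=0$, then $\alpha$ is definable from $\tau$.

Suppose that $\gamma=\beta+1$, so that $\beta\in M$. For a $\PP_\beta$-generic filter $G$, let
\[ h_G=\{(q(\beta)^G,\eta)\mid q\in\PP_\gamma,\ q\res\beta\in G,\ q\Vdash\tau=\eta\}. \]
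By \ref{I1}, this is a partial $\parallel$-homomorphism on $\dot\QQ_\beta^G$. So
$\dot g_\beta^G$ provides an injection $e_G\colon\ran(h_G)\to\theta$. For $i<\theta$, let
$\tau_i\in M$ be the canonical $\PP_\beta$-name for $e_G^{-1}(i)$, or for $0$ if this is
undefined. Take $G$ with $p\res\beta\in G$. Then $\alpha\in\ran(h_G)$, so
$\alpha=\tau_i^G$ for some $i<\theta$. By induction, $\alpha\in M$.

Suppose that $\gamma$ is a limit. Pick $\beta\in M\cap\gamma$ with
$\supp(p)\cap M\subseteq\beta$. Fix a definable injection
$\pi\colon\Ord\times[\Ord]^{<\omega}\to\Ord$. Let $\sigma\in M$ be the canonical
$\PP_\beta$-name for
\[ \min\{\pi(\eta,\supp(q))\mid q\in\PP_\gamma,\ q\res\beta\in G,\ q\Vdash\tau=\eta\}, \]
where the set is nonempty by genericity. Take $G$ with $p\res\beta\in G$, and let $q$ and
$\eta$ attain the minimum. By induction, $\sigma^G\in M$. Hence $\eta\in M$ and
$\supp(q)\subseteq M$. Now $\supp(p)\cap\supp(q)\subseteq\beta$, so $p\parallel q$ by
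\ref{I2}. Therefore $\alpha=\eta\in M$.
\end{proof}

Let $\tau\in M$ be the canonical $\PP_\delta$-name for the common value of $f$ on the
generic filter, or for $0$ if the filter misses $\dom(f)$. Every $p\in\dom(f)$ forces
$\tau=f(p)$. Since $\delta\in M$, the claim yields $\ran(f)\subseteq M$.
\end{proof}

\section{Absoluteness principles}

Formally, $\A_{\mathcal C}$ is the scheme which states for each sentence $\psi$ that
$\psi\Leftrightarrow\one\Vdash_\PP\psi$ for all $\PP\in\mathcal C$. We will refute a single
instance.

\subsection{Covering numbers}

\begin{definition}
For $X,Y\subseteq\nu^\omega$, we say that $Y$ \emph{covers} $X$ if for each $x\in X$ there
is some $y\in Y$ with $\ran(x)\subseteq\ran(y)$. Let $\cov(\nu)$ be the least cardinal
$\lambda\geq\nu$ such that every wellorderable $X\subseteq\nu^\omega$ is covered by some
$Y\subseteq\nu^\omega$ with $Y\leq_i\lambda$.
\end{definition}

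Such a cardinal exists by Hartogs' theorem, since every set covers itself. Note that
covering is transitive and absolute.

\begin{lemma}\label{invariance}
If $\PP$ is $\FF_\kappa$-linked and $G$ is $\PP$-generic over $V$, then
$\cov(\nu)^{V[G]}=\cov(\nu)^V$ for all $\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{preservation}, the two models have the same cardinals, and every subset of
$\nu^\omega$ of size at most $\lambda$ in $V[G]$ is covered by one of size at most
$\lambda$ in $V$, for any cardinal $\lambda$.

Given a wellorderable $X\subseteq\nu^\omega$ in $V[G]$, cover it by a wellorderable set in
$V$, and cover the latter by a set of size at most $\cov(\nu)^V$. This proves $\leq$. Given
a wellorderable $X\subseteq\nu^\omega$ in $V$, cover it by a set of size at most
$\cov(\nu)^{V[G]}$ in $V[G]$, and cover the latter by a set in $V$ with the same bound.
This proves $\geq$.
\end{proof}

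\begin{lemma}\label{counting}
If $\kappa\geq\aleph$, then every wellorderable $X\subseteq\kappa^\omega$ has size at most
$\cov(\kappa)$.
\end{lemma}

\begin{proof}
Wellorder $X$ and cover it by $\{y_\beta\mid\beta<\cov(\kappa)\}$. Each set
$X_\beta=X\cap\ran(y_\beta)^\omega$ injects into $2^\omega$, so its order type is below
$\aleph\leq\kappa$. Send $x\in X$ to the least $\beta$ with $x\in X_\beta$, paired with the
position of $x$ in $X_\beta$. This shows
$X\leq_i\cov(\kappa)\times\kappa\leq_i\cov(\kappa)$.
\end{proof}

\subsection{Hartogs numbers}

\begin{definition}
Let $\kappa_0=\omega$, $\kappa_{\xi+1}=\cov(\kappa_\xi)^+$ and
$\kappa_\xi=\sup_{\eta<\xi}\kappa_\eta$ for limits $\xi$. Let $\rho$ be the least ordinal
with $\kappa_\rho\geq\aleph$, that is, with $\kappa_\rho\not\leq_i2^\omega$.
\end{definition}

The cardinals $\kappa_\xi$ increase strictly, so $\rho$ exists. It is definable without
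parameters.

\begin{theorem}\label{level}
Suppose that $\xi\geq\rho$ and $\kappa=\kappa_\xi$. Every $\FF_\kappa$-linked forcing that
forces $\kappa\leq_i2^\omega$ also forces $\rho=\xi+1$.
\end{theorem}

\begin{proof}
Let $G$ be generic. By Lemmas \ref{preservation}\,\ref{pres card} and \ref{invariance},
$V$ and $V[G]$ compute the same sequence $\langle\kappa_\eta\mid\eta\in\Ord\rangle$. In
$V[G]$, we have $\kappa_\xi\leq_i2^\omega$ by assumption. If also
$\kappa_{\xi+1}\leq_i2^\omega$ in $V[G]$, then $\cov(\kappa)^+\leq_i\kappa^\omega$ in $V$ by
Lemma \ref{preservation}\,\ref{pres reals}. This contradicts Lemma \ref{counting}, since
$\kappa\geq\aleph$ in $V$.
\end{proof}

The \emph{finite part} of an ordinal $\omega\cdot\eta+k$ with $k<\omega$ is $k$. Let
$\varphi$ be the sentence ``the finite part of $\rho$ is even''.

\begin{corollary}\label{refutation}
For $\kappa=\kappa_\rho$, each of $\CC^\kappa$, $\RR_\kappa$ and $\HH^{(\kappa)}$ forces
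$\neg\varphi$ if $\varphi$ holds, and forces $\varphi$ if $\varphi$ fails. Hence
$\A_{\CC^*}$, $\A_{\RR_*}$ and $\A_{\HH^{(*)}}$ are all false.
\end{corollary}

\begin{proof}
By Lemmas \ref{Cohen Hechler} and \ref{random} and Theorem \ref{level}, each of these
forcings increases $\rho$ by exactly $1$.
\end{proof}

This proves Theorem \ref{main}, and with it Theorem \ref{ISW}.

\begin{remark}
In \cite[Section 4.2]{IS}, the conclusion of Theorem \ref{ISW} is also derived from
absoluteness for any sequence of uniformly $\omega$-narrow forcings
$\PP_\kappa\leq_i\kappa^\omega$ such that $\PP_\kappa$ adds $\kappa$ distinct reals and can
force $\lambda\leq_i2^\omega$ only if $\lambda\leq_i\PP_\kappa^\omega$. Our argument refutes
these principles too, since it uses labels only through the three conclusions of Lemma
\ref{preservation}. A witness for uniform narrowness enumerates the possible values of
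$\sigma_\alpha(n)$ simultaneously for all $\alpha$ and $n$, which gives \ref{pres cover} and
hence \ref{pres card}. Conclusion \ref{pres reals} holds because
$\PP_\kappa^\omega\leq_i\kappa^\omega$.
\end{remark}

\subsection{Switches}

Finitely many sentences form \emph{independent switches} \cite{HL} if every pattern of
truth values for them can be forced over every generic extension of $V$. Let $\varphi_k$
state that the $k$th binary digit of the finite part of $\rho$ is $1$.

\begin{corollary}\label{switches}
For each $n$, $\ZF$ proves that $\varphi_0,\dots,\varphi_n$ are independent switches. One
may restrict the forcings to any one of the classes $\CC^*$, $\RR_*$ and $\HH^{(*)}$.
\end{corollary}

\begin{proof}
In any model of $\ZF$, choose $\xi\geq\rho$ such that the finite part of $\xi+1$ has the
required digits in places $0,\dots,n$, and apply Theorem \ref{level}.
\end{proof}

\section{Open problems}

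Theorem \ref{level} places the Hartogs number of the extension in the interval
$(\kappa,\cov(\kappa)^+]$. It determines this number when $\cov(\kappa)=\kappa$. We do not
know whether this case must occur.

\begin{problem}
Does $\ZF$ prove that $\cov(\kappa)=\kappa$ for arbitrarily large cardinals $\kappa$?
\end{problem}

The three forcings of length $\kappa_\xi$ all produce the same value of $\rho$, so our
sentences do not tell them apart. Woodin separated the theories of Cohen and random
extensions \cite[Theorem 1.3]{IS}. The corresponding question for Cohen and Hechler
extensions \cite[Problem 5.2]{IS} is not addressed by the argument above.

\end{document}
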